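\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\begin{document}

\title{A short proof of perfect bidder collusion\\ through bribe and request}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{LLR} show that if one of two bidders can propose both a bribe and a request before a second-price auction, then there is a separating equilibrium that survives the D1 criterion and in which collusion always succeeds. We give a short proof of this theorem under the same assumptions. The equilibrium is obtained from an explicit integral, one inequality controls all deviations, and the D1 belief comes from the first zero of a continuous function. The same inequality shows that no separating equilibrium is better for any type of initiator. The accompanying payoff comparison with the single-option model of \citet{ES} needs a qualification: we give a counterexample and the exact condition under which it holds.
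\end{abstract}

\section{Introduction}

Bidders who agree not to compete can share what they would have paid to the seller. The classical theory of bidding rings asks how an existing cartel divides this gain (\citet{GM}; \citet{MM}). Reaching the agreement is a separate problem, because a bidder who suggests terms reveals something about his valuation, and his opponent can use this information in deciding whether to compete.

\citet{ES} (hereafter ES) study this problem in a second-price auction in which one bidder can offer the other a bribe to stay out. \citet{LLR} (hereafter LLR) let him also name a price for staying out himself. Their main theorem is that the second option makes collusion certain. For arbitrary, possibly asymmetric, type distributions, there is a separating equilibrium in which the initiator requests his valuation and the opponent always takes one of the two options. Moreover, this equilibrium is robust, meaning that it survives the D1 criterion.\footnote{The theorem consists of Propositions 1 and 2 of LLR. We refer to their results by the numbers in the arXiv version.}

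The original proof has two demanding parts. The bribe solves a nonlinear differential equation, possibly singular at the initial point, whose solvability and positivity are argued separately for three configurations of the supports. Robustness is then established through five preliminary facts and a case analysis over the proposal and the opponent's cutoffs.

We prove the whole theorem from three observations. First, the differential equation is \emph{linear} when the initiator's type is written as a function of the opponent's cutoff. One integral solves it for all supports, and positivity of the bribe is visible from the formula. Second, the gain of every type from any proposal, under any belief, is bounded by one explicit number, and we can say which types attain the bound. This takes a single differentiation and replaces the separate treatment of the various deviations. Third, we move along a path of the opponent's best responses and stop at the \emph{first} one for which this number is zero. The lowest type who is indifferent there survives D1. If the opponent believes in that type, she either uses a smaller cutoff, which lies earlier on the path and is therefore unprofitable, or a weakly larger one, for which the bound is immediately nonpositive.

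LLR supplement their theorem with two payoff comparisons. We recover the comparison with other separating equilibria in full. The comparison with all robust equilibria of ES is not true as stated. We prove it for the separating types, give a necessary and sufficient condition for the pooling types, and exhibit a robust equilibrium that violates it. The main theorem is unaffected.

After a review of earlier work, Section \ref{model} sets up the game and Section \ref{results} presents the equilibrium and its robustness. Section \ref{payoff} contains the payoff comparisons, Section \ref{discussion} compares the two proofs, and Section \ref{conclusion} concludes. The proofs, which use only elementary analysis, are in the appendices.

\subsection*{Related literature}

The closest work is LLR, and we know of no other proof of their theorem. The model and the equilibrium are theirs. We also keep two of their ideas: locating a D1 belief by applying the intermediate value theorem to find a just-profitable response, and comparing two payoff functions by showing that either their levels or their slopes are ordered. The description of the opponent's behavior by cutoffs goes back to ES. Related bribing games are studied by \citet{R13,R15}, \citet{Troyan} and \citet{Peace}.

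The general theory of separating and D1 equilibria is developed by \citet{Mailath}, \citet{CS} and \citet{Ramey}. We use none of their existence results. Passing to an inverse strategy is a familiar device in auction theory, and LLR themselves invert the bribing function near its singular point. What produces linearity here is inverting the cutoff.

Finally, Lemma \ref{safe} is in the spirit of the safe mechanisms of \citet{Myerson} and the Rothschild--Stiglitz--Wilson allocation of \citet{MT}. \citet{Nishimura} studies that allocation when both parties have private information.

\section{The model}\label{model}

An object is sold to two risk-neutral bidders in a second-price auction without a reserve price. Their valuations are private and independent. The valuation $v_i$ has distribution $F_i$, with a positive continuous density $f_i$ on $[\underline v_i,\bar v_i]$, where $0\le\underline v_i<\bar v_i<\infty$. We write $F=F_2$ and $f=f_2$, with $f=0$ outside the support. The letters $v,t$ denote types of bidder 1 (he), and $z$ denotes a type of bidder 2 (she).

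Before the auction, bidder 1 announces a proposal $(b,r)$ with $b,r\ge0$. Bidder 2 has three choices. If she accepts the bribe $b$, she stays out and the payoffs are $(v-b,\,b)$. If she pays the request $r$, he stays out and the payoffs are $(r,\,z-r)$. If she rejects, both bid truthfully and the payoffs are $((v-z)^+,\,(z-v)^+)$. Equilibrium means weak perfect Bayesian equilibrium in pure strategies. As in LLR, we assume $\underline v_1<\bar v_2$.\footnote{Otherwise each type $v$ proposes $(0,v)$, the zero bribe is accepted, and he earns $v$. A request above $\underline v_1\ge\bar v_2$ is never paid, so no deviation earns more than $v$ under any belief.}

A \emph{belief} is a distribution on $[\underline v_1,\bar v_1]$, and ``the belief $t$'' is the point mass at $t$. A \emph{best response} to a belief measurably assigns to each $z$ a lottery over her optimal choices. Given an equilibrium and an off-path proposal, consider all best responses to all beliefs. Let $W(v)$ be the set of those under which type $v$ earns at least his equilibrium payoff, and $S(v)$ the set of those under which he earns strictly more. Type $t$ is \emph{excluded} if, for some type $v$,
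\begin{equation}\label{D1}
W(t)\subseteq S(v)\neq\emptyset\qquad\text{or}\qquad W(t)\subsetneq W(v).
\end{equation}
The equilibrium \emph{survives the D1 criterion}, or is \emph{robust}, if its off-path beliefs put no weight on excluded types. The first test in \eqref{D1} is that of \citet{CS}, and the second formalizes the way LLR state and apply it. Our beliefs pass both.

\section{A separating equilibrium}\label{results}

Suppose that type $t$ proposes $(b,t)$ and is identified. Bidder 2 then accepts the bribe up to the cutoff $x=b+t$ and is willing to pay the request above it. Let $\tau(x)$ denote the type whose cutoff is $x$. By imitating him, type $v$ earns $\tau(x)+F(x)(v-x)$. The first-order condition in $x$, evaluated at $v=\tau(x)$, is
\begin{equation}\label{linear}
\tau'(x)=F(x)+f(x)\,(x-\tau(x)).
\end{equation}
This equation is linear, with integrating factor $e^{F(x)}$. We therefore \emph{define}
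\begin{equation}\label{tau}
\tau(x)=x-\int_{\underline v_1}^{x}e^{F(z)-F(x)}\,(1-F(z))\,dz\qquad\text{for }x\ge\underline v_1,
\end{equation}
and $\tau(x)=x$ for $0\le x<\underline v_1$. Let $x_0=\max\{\underline v_1,\underline v_2\}$.

\begin{fact}\label{shape}
The function $\tau$ is continuous and nondecreasing. For $x>\underline v_1$ it satisfies $\tau(x)<x$ and, except possibly at $\underline v_2$ and $\bar v_2$, equation \eqref{linear}. It equals $\underline v_1$ on $[\underline v_1,x_0]$, has a positive derivative on $(x_0,\bar v_2)$, and has slope one above $\bar v_2$.
\end{fact}

Indeed, the integrand in \eqref{tau} is nonnegative, and positive near $\underline v_1$, so $\tau(x)<x$. Differentiating \eqref{tau} gives \eqref{linear}, whose right side is zero on $(\underline v_1,x_0)$, positive on $(x_0,\bar v_2)$, and one above $\bar v_2$.

Thus the restriction of $\tau$ to $[x_0,\infty)$ has an increasing inverse $s:[\underline v_1,\infty)\to[x_0,\infty)$. Put
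\[
b^*(v)=s(v)-v\ge0,\qquad \pi(v)=v-F(s(v))\,b^*(v),\qquad v^1=\tau(\bar v_2).
\]
On $[v^1,\infty)$, the function $b^*$ is constant and $\pi$ has slope one. The number $v^1$ may exceed $\bar v_1$.

\begin{proposition}\label{sep}
There is a separating equilibrium with the following properties.
\begin{itemize}
\item Type $v$ proposes $(b^*(v),v)$ and earns $\pi(v)$.
\item Bidder 2 accepts the bribe if $z\le b^*(v)+v$ and pays the request otherwise. Thus collusion succeeds with probability one for every type $v$.
\item On $[\underline v_1,v^1]$, $b^*$ is the unique solution of
\begin{equation}\label{ode}
b'(v)=\frac{1}{f(b(v)+v)\,b(v)+F(b(v)+v)}-1,\qquad b(\underline v_1)=\max\{\underline v_2-\underline v_1,0\}.
\end{equation}
The sum $b^*(v)+v$ first reaches $\bar v_2$ at $v^1$, and $b^*(v)=b^*(v^1)$ for $v>v^1$.\footnote{A solution is followed until $b(v)+v$ reaches $\bar v_2$. It is continuous and satisfies the equation at interior points, which allows the infinite initial slope that occurs when $\underline v_1=\underline v_2$.}
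\end{itemize}
\end{proposition}
\begin{proof}
See Appendix \ref{app-sep}.
\end{proof}

Two lemmas serve both this proposition and the robustness result. The first describes bidder 2's behavior after any proposal, on or off the path.

\begin{lemma}\label{cutoff}
Fix a proposal $(b,r)$ and a belief supported in $[t_0,t_1]$. There is a cutoff $x$, with
\[
b+\min\{r,t_0\}\le x\le b+\min\{r,t_1\},
\]
such that the bribe is optimal for a valuation $z\ge0$ if and only if $z\le x$. In any best response, types below $x$ accept the bribe, except that they may reject when $b=0$. The probability $\rho$ that the request is paid is zero if $r>t_1$, and
\[
m(x,\rho):=F(x)(x-b)+\rho r\le\min\{r,t_1\}.
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app-cutoff}.
\end{proof}

The proposal $(b^*(t),t)$ in Proposition \ref{sep} has $m=t=\tau(x)$. Hence
\[
g(x,\rho):=m(x,\rho)-\tau(x)
\]
measures how much better a deviation is than the equilibrium proposal with the same cutoff. The second lemma says that this is the only number we need to follow.

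\begin{lemma}\label{gain}
Let $U(v)$ be the payoff of type $v$ from a proposal $(b,r)$ and a best response with cutoff $x$ and request probability $\rho$. Then
\begin{equation}\label{key}
U(v)-\pi(v)\le g(x,\rho)\qquad\text{for all }v\ge\underline v_1.
\end{equation}
Equality requires $x\ge\underline v_1$ and $\min\{v,v^1\}=\min\{\tau(x),v^1\}$. If $x\ge\underline v_1$ and all types below $x$ accept the bribe, then equality holds at $v=\min\{\tau(x),v^1\}$.
\end{lemma}
\begin{proof}
See Appendix \ref{app-gain}.
\end{proof}

\begin{proposition}\label{robust}
The behavior in Proposition \ref{sep} is the on-path behavior of an equilibrium that survives the D1 criterion.
\end{proposition}
\begin{proof}
See Appendix \ref{app-robust}.
\end{proof}

\begin{example}\label{uniform}
Let both supports be $[0,1]$ and let $F(z)=z$. Then \eqref{tau} gives $\tau(x)=2(x-1+e^{-x})$ on $[0,1]$, and type $\tau(x)$ offers the bribe $2-x-2e^{-x}$. In particular $v^1=2/e$, and each type $v\ge2/e$ earns $\pi(v)=v-(1-2/e)$. This is a parametric form of the solution that LLR express through the Lambert function.
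\end{example}

\section{The expected payoff of the initiator}\label{payoff}

Both payoff comparisons follow from one consequence of \eqref{key}.

\begin{lemma}\label{safe}
Let $I$ be an interval of types containing $\underline v_1$. Assign to each $t\in I$ a proposal and a best response to the belief $t$, and let $V(t)$ be his payoff. If no type in $I$ strictly prefers the assignment of another type in $I$, then $V\le\pi$ on $I$.
\end{lemma}
\begin{proof}
See Appendix \ref{app-payoff}.
\end{proof}

The single-option game of ES is obtained by fixing a request $r>\bar v_1$, which is never paid. The robust equilibria of that game considered by LLR have the following form: types below some $\hat v$ separate, and the remaining types offer a common bribe $\hat B$ that is always accepted.

\begin{proposition}\label{versusES}
Let $\Pi$ be the payoff function of bidder 1 in an equilibrium of this form. Then $\Pi(v)\le\pi(v)$ for all $v<\hat v$. If some types pool, then $\Pi\le\pi$ for all types if and only if
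\begin{equation}\label{pool}
\hat B\ge\bar v_1-\pi(\bar v_1).
\end{equation}
Condition \eqref{pool} holds whenever $\hat B+\hat v\ge\bar v_2$.
\end{proposition}
\begin{proof}
See Appendix \ref{app-payoff}.
\end{proof}

Proposition 3 of LLR asserts $\Pi\le\pi$ without a condition. Its proof uses $\Pi'(v)=F(\hat B+v)$ for pooling types. These types have $\Pi'(v)=1$, so the step needs $\hat B+v\ge\bar v_2$. Acceptance of the pooled bribe guarantees only $\hat B+E[v_1\mid v_1\ge\hat v]\ge\bar v_2$. The difference matters when high types are likely.

\begin{example}\label{counter}
In Example \ref{uniform}, let $f_1(v)=4e^{4v}/(e^4-1)$, so that both densities are smooth and log-concave. The single-option game has a robust equilibrium in which types $v<1/3$ offer $v/2$ and all other types offer $1/4$, which is always accepted (see Appendix \ref{app-counter}). Every type $v\ge2/e$ has
\[
\Pi(v)-\pi(v)=\frac34-\frac2e>0 .
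\]
\end{example}

The comparison with other separating equilibria holds as LLR state it.

\begin{proposition}\label{other}
In any separating equilibrium of the game with a bribe and a request, each type $v$ earns at most $\pi(v)$.
\end{proposition}
\begin{proof}
See Appendix \ref{app-payoff}.
\end{proof}

\section{Discussion}\label{discussion}

\subsection{Comparison with the original proof}

Formula \eqref{tau} removes the appeal to an existence theorem for differential equations, the three cases for the supports, the treatment of the singular point, and the argument that the bribe stays positive. Lemma \ref{gain} does the work of LLR's Facts 2--5, of their verification of on-path incentive compatibility, and of their analysis of the lowest-type belief.

For robustness, LLR take an arbitrary just-profitable response. They must then compare payoff functions type by type, in cases that depend on the location of the tangency, on whether the two cutoffs coincide, and on the size of the bribe. Taking the first such response along a path reduces this to the two short cases at the end of Appendix \ref{app-robust}.

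\subsection{Best responses and ties}

The D1 test ranges over responses that are optimal for some belief. LLR apply the intermediate value theorem on a rectangle of cutoff pairs, not all of which need be of this kind. We give a belief for every point of our path, so the argument applies to the test as defined.

As usual, the test allows any resolution of bidder 2's indifference. In the equilibrium itself she uses a pure strategy and accepts whenever acceptance is optimal, as LLR assume. This is possible because \emph{every} best response to our off-path beliefs deters the deviation.

\section{Conclusion}\label{conclusion}

Indexing proposals by the opponent's cutoff makes the equilibrium of LLR explicit and reduces its incentive constraints to one inequality. That inequality yields existence, robustness, and the optimality of the equilibrium for the initiator among separating equilibria. This optimality does not extend to all robust equilibria of the single-option game, where high types can do better by pooling on a small bribe.

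\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{cutoff}}\label{app-cutoff}

Let $\varphi(z)=E\min\{z,v_1\}$, the expectation being taken under the belief. Rejection gives bidder 2 the payoff $E(z-v_1)^+=z-\varphi(z)$. Her best alternative to the bribe is therefore worth
\[
w(z)=\max\{z-r,\ z-\varphi(z)\}.
\]
The function $w$ is continuous, nondecreasing and convex, and
\[
(z-\min\{r,t_1\})^+\le w(z)\le(z-\min\{r,t_0\})^+ .
\]
Hence $\{z\ge0:w(z)\le b\}=[0,x]$, with $x$ in the stated range. A type $z<x$ does not pay the request, since $z-r<b$. If $b>0$ she does not reject either, since convexity and $w(0)=0$ give $w(z)\le bz/x<b$.

Paying the request can be optimal only if $r\le\varphi(z)$, and $\varphi\le t_1$. So $\rho=0$ if $r>t_1$, and in all cases $\rho r\le(1-F(x))\min\{r,t_1\}$. Adding $F(x)(x-b)\le F(x)\min\{r,t_1\}$ gives the bound on $m$. \qed

\section{Proof of Lemma \ref{gain}}\label{app-gain}

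A type below $x$ gives bidder 1 at most $v-b$: she can reject only if $b=0$, and then he gets $(v-z)^+\le v$. A type above $x$ pays the request or rejects. Thus
\begin{equation}\label{split}
U(v)\le F(x)(v-b)+\rho r+\int_x^\infty(v-z)^+\,dF(z)=g(x,\rho)+H(x,v),
\end{equation}
where
\[
H(y,v)=\tau(y)+F(y)(v-y)+\int_y^\infty(v-z)^+\,dF(z).
\]
Equality holds in \eqref{split} if $v\le x$ and all types below $x$ accept the bribe.

Fix $v\ge\underline v_1$. The function $H(\cdot,v)$ is continuous and piecewise continuously differentiable. By \eqref{linear},
\[
\frac{\partial H}{\partial y}=
\begin{cases}
1-F(y) & \text{if } y<\underline v_1,\\
f(y)\,\bigl(\min\{y,v\}-\tau(y)\bigr) & \text{if } y>\underline v_1.
\end{cases}
\]
By Fact \ref{shape}, this derivative is nonnegative for $y<s(v)$ and nonpositive for $y>s(v)$. Since $s(v)\ge v$,
\begin{equation}\label{max}
H(x,v)\le H(s(v),v)=v+F(s(v))(v-s(v))=\pi(v),
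\end{equation}
which proves \eqref{key}.

Apart from finitely many points, the derivative is nonzero exactly on $(0,\underline v_1)\cup(x_0,\bar v_2)$. So \eqref{max} is an equality if and only if $x\ge\underline v_1$ and no point of $(x_0,\bar v_2)$ lies strictly between $x$ and $s(v)$. By Fact \ref{shape}, the latter condition means $\min\{\tau(x),v^1\}=\min\{v,v^1\}$. Both assertions about equality follow, because $\min\{\tau(x),v^1\}\le x$. \qed

\section{Proof of Proposition \ref{sep}}\label{app-sep}

The proposal $(b^*(t),t)$ reveals $t$ and has cutoff $s(t)\ge t$. Above the cutoff, paying the request and rejecting both give $z-t$, so bidder 2's strategy is optimal. Type $t$ earns $\pi(t)$. Moreover $m=t=\tau(s(t))$, so $g=0$, and by Lemma \ref{gain} no type gains by imitating $t$.

After an off-path proposal $(b,r)$, let the belief be $\underline v_1$ and put $k=\min\{r,\underline v_1\}$. Lemma \ref{cutoff} gives $g\le k-\tau(b+k)\le k-\tau(k)=0$, so again no type gains.

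On $(\underline v_1,v^1)$, equation \eqref{linear} gives $s'=1/[F(s)+f(s)(s-v)]$. Together with $s(\underline v_1)=x_0$, this is \eqref{ode}.

For uniqueness, let $b$ be any solution and put $y(v)=b(v)+v$. Then $y'=1/D$, where $D=F(y)+f(y)(y-v)$. As $y'$ never vanishes, $y$ is strictly monotone. It is increasing: if $\underline v_1>\underline v_2$, then $D>0$ near $\underline v_1$, and otherwise $y$ starts at $\underline v_2$, below which $D=0$. Thus $y\in(x_0,\bar v_2)$ at interior points, and \eqref{linear} gives
\[
\frac{d}{dv}\Bigl[e^{F(y)}\,(\tau(y)-v)\Bigr]=e^{F(y)}\,(Dy'-1)=0 .
\]
The bracket vanishes at $\underline v_1$. Hence $\tau(y(v))=v$, that is, $y=s$. \qed

\section{Proof of Proposition \ref{robust}}\label{app-robust}

Fix an off-path proposal $(b,r)$. It suffices to find a type $t$ that is not excluded and such that no best response to the belief $t$ gives any type $v$ more than $\pi(v)$. If all the sets $W(v)$ are empty, any type will do.

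Otherwise, take a best response $\sigma$ in some $W(v)$, with cutoff $\bar x$ and request probability $\bar\rho$. By Lemma \ref{gain}, $g(\bar x,\bar\rho)\ge0$. We also have $r\ge\underline v_1$. Indeed, if $r<\underline v_1$, then $\bar x=b+r$ and $g(\bar x,\bar\rho)\le r-\min\{\bar x,\underline v_1\}\le0$. The last inequality is strict if $\bar x\ge\underline v_1$, and \eqref{key} is strict if $\bar x<\underline v_1$, so $\sigma$ would lie in no $W(v)$. Lemma \ref{cutoff} now gives
\[
\underline v_1\le\bar x-b\le\min\{r,\bar v_1\}.
\]

\medskip\noindent\emph{The path.} Move $(x,\rho)$ along the two segments
\[
(b+\underline v_1,\,0)\ \longrightarrow\ (\bar x,\,0)\ \longrightarrow\ (\bar x,\,\bar\rho).
\]
Each point comes from a best response in which all types below $x$ accept the bribe. On the first segment, use the belief $x-b\le r$ and let the types above $x$ reject.

For the second segment, suppose $\bar\rho>0$ and let $\varphi(z)=E\min\{z,v_1\}$ under the belief behind $\sigma$. The types who pay under $\sigma$ have $\varphi(z)\ge r\ge\varphi(\underline v_1)$, so $\varphi(k)=r$ for some $k\ge\underline v_1$. Replace the belief by the distribution of $\min\{v_1,k\}$. This replaces $\varphi$ by $\min\{\varphi,r\}$. The cutoff is unchanged, rejection is optimal above it, and the types who paid are now indifferent between paying and rejecting. Hence every $\rho\in[0,\bar\rho]$ is attained.

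\medskip\noindent\emph{The belief.} The function $g$ is continuous along the path. It starts at $F(b+\underline v_1)\,\underline v_1-\tau(b+\underline v_1)\le0$ and ends at a nonnegative value. Let $(x^*,\rho^*)$ be its first zero, let $\sigma^*$ be the corresponding best response, and put
\[
t=\min\{\tau(x^*),v^1\}.
\]
Since $x^*\ge\underline v_1$ and $\tau(x^*)=m(x^*,\rho^*)$, Lemma \ref{cutoff} gives $\underline v_1\le t\le\min\{r,\bar v_1\}$.

By Lemma \ref{gain}, $\sigma^*$ lies in $W(t)$ and in no $S(v)$, so $t$ passes the first test in \eqref{D1}. For the second, suppose $W(t)\subseteq W(v)$ with $v\ne t$. Then $v$ is also indifferent under $\sigma^*$, and Lemma \ref{gain} forces $v>t=v^1$. Above $v^1$ the function $\pi$ has slope one, while the payoff from any fixed response has slope at most one. So $W(v)\subseteq W(t)$, and $t$ is not excluded.

\medskip\noindent\emph{Deterrence.} As $t\le r$, any best response to the belief $t$ has cutoff $b+t$ and $m\le t$.
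\begin{itemize}
\item If $b+t\ge x^*$, then $g\le t-\tau(x^*)\le0$.
\item If $b+t<x^*$, then $t<\bar x-b\le r$, so $\rho=0$. The point $(b+t,0)$ precedes the first zero on the path, so $g<0$.
\end{itemize}
In both cases, by Lemma \ref{gain}, no type gains from the deviation. \qed

\section{Proofs of Lemma \ref{safe} and Propositions \ref{versusES} and \ref{other}}\label{app-payoff}

\subsection*{Proof of Lemma \ref{safe}}

Let $U_t(v)$ be the payoff of type $v$ from the assignment of $t$, and let $x_t$ be its cutoff. The derivative $U_t'(v)$ is the probability that type $v$ obtains the object, so $0\le U_t'(v)\le F(\max\{x_t,v\})$. Also $\partial H(y,v)/\partial v=F(\max\{y,v\})$. Hence $V=\max_{t\in I}U_t$ and, by \eqref{max}, $\pi=\max_yH(y,\cdot)$ are Lipschitz. At an interior point where both are differentiable, each has the derivative of the function that attains the maximum. Thus, almost everywhere,
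\[
V'(v)\le F(\max\{x_v,v\})\qquad\text{and}\qquad\pi'(v)=F(s(v)).
\]
Lemmas \ref{cutoff} and \ref{gain} give $V(v)-\pi(v)\le v-\tau(x_v)$. So $V(v)>\pi(v)$ implies $x_v<s(v)$. Since also $v\le s(v)$, the function $V-\pi$ is nonincreasing on every interval on which it is positive. Finally, $V(\underline v_1)\le\underline v_1=\pi(\underline v_1)$, because no request above $\underline v_1$ is paid under the belief $\underline v_1$. Therefore $V-\pi$ never becomes positive. \qed

\subsection*{Proof of Proposition \ref{versusES}}

Lemma \ref{safe}, applied to the separating types, gives the first claim. For pooling types, $\Pi(v)-\pi(v)=v-\hat B-\pi(v)$ is nondecreasing, since $\pi$ has slope at most one. It is therefore nonpositive for all of them if and only if it is so at $\bar v_1$, which is \eqref{pool}. If $\hat B+\hat v\ge\bar v_2$, then acceptance of $\hat B$ by all types is a best response to every belief $t\ge\hat v$, and Lemma \ref{safe} applies to all of $[\underline v_1,\bar v_1]$. \qed

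\subsection*{Proof of Proposition \ref{other}}

In a separating equilibrium, the proposal of type $t$ meets a best response to the belief $t$. Apply Lemma \ref{safe} with $I=[\underline v_1,\bar v_1]$. \qed

\section{Verification of Example \ref{counter}}\label{app-counter}

The bribe $t/2$ of a type $t<1/3$ is accepted up to the cutoff $3t/2$. Conditional on $v_1\ge1/3$, the variable $1-v_1$ is an exponential variable of mean $1/4$ conditioned to be at most $2/3$. Its mean is thus below $1/4$, and every type of bidder 2 accepts the pooled bribe. The resulting payoffs are $\Pi(v)=3v^2/4$ for $v\le1/3$ and $\Pi(v)=v-1/4$ for $v\ge1/3$.

Suppose that a bribe $b$ is accepted exactly by the types up to $y\in[0,1]$. Type $v$ then earns $U(v)=y(v-b)+\frac12((v-y)^+)^2$, with slope $\max\{y,v\}$. The slope of $\Pi$ is $3v/2$ below $1/3$ and one above. So $U-\Pi$ is maximized at $v=\min\{2y/3,1/3\}$, uniquely if $y<1$, and its maximum is
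\[
\Gamma(b,y)=
\begin{cases}
y\,(y/3-b) & \text{if } y\le1/2,\\
y\,(1/3-b)-1/12 & \text{if } y\ge1/2.
\end{cases}
\]
As $\Gamma(t/2,3t/2)=\Gamma(1/4,1)=0$, no type gains by imitating another.

The off-path bribes are those in $[1/6,1/4)\cup(1/4,\infty)$. By Lemma \ref{cutoff}, every best response to one of them has the above form, with $y>0$. If $b>1/4$, then $\Gamma(b,y)<0$. So no type is excluded, and every belief deters the deviation.

If $1/6\le b<1/4$, let the belief be $1/3$. It deters the deviation, because $\Gamma(b,b+1/3)=1/36-b^2\le0$. The beliefs $t\in[1/3,1-b]$ produce every cutoff in $[b+1/3,1]$, and $\Gamma(b,1)=1/4-b>0$. Hence some best response has $1/2\le y<1$ and $\Gamma(b,y)=0$. Under it, type $1/3$ is indifferent and all other types lose, so type $1/3$ is not excluded. The equilibrium is therefore robust. \qed

\end{document}
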